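# The Two-Loop Metric on a D-Brane Probe of a Five-Dimensional Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract**

A slowly moving one-brane near the extremal five-dimensional black hole sees a metric with $1/r^2$ and $1/r^4$ terms. Douglas, Polchinski and Strominger obtained the first from D-brane gauge theory but could not find the second. We compute the planar two-loop effective action in a travelling wave of instantons and find the $1/r^4$ term. At large torus volume its coefficient equals that of supergravity, for any number of centers. At finite volume the difference from supergravity is a Hessian on instanton moduli space, which vanishes for waves that translate the instantons rigidly.

## 1. Introduction

The extremal black hole of [1] carries one-brane charge $Q_1$, five-brane charge $Q_5$ and momentum $n$. A wrapped one-brane at distance $r$ from it moves in the metric

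$$
ds^2=\Big(1+\frac{r_5^2+r_n^2}{r^2}+\frac{r_5^2r_n^2}{r^4}\Big)\,dX^idX^i .\tag{1.1}
$$

The $1/r^2$ terms are linearized gravity. The $1/r^4$ term is nonlinear, and it governs the approach to the horizon.

Douglas, Polchinski and Strominger [2] derived (1.1) from supergravity and recovered the $1/r^2$ terms at one loop in the D-brane gauge theory. They expected the last term at two loops, but found no graph that produces it. The problem was recorded as open in [3,4].

The closest approach to a solution is due to Chepelev and Tseytlin [5]. They reproduced the corresponding term for a dual probe from an ansatz for the two-loop $F^6$ action, evaluated on a particular background. The ansatz was fixed by matching to supergravity for simpler systems. Direct two-loop calculations exist for zero-branes [6,7] and for parallel three-branes [8]. We know of none for the three-charge black hole.

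In this paper we carry out that calculation. The missing graph is a loop of probe–five-brane strings crossed by one five-brane propagator, with the momentum wave attached to that propagator. We evaluate it for an arbitrary wave on the moduli space of smooth irreducible instantons, with no coefficient taken from supergravity. Let $m=r/2\pi\alpha'$ be the mass of a stretched string, and let $\ell$ be the length scale of the instanton background.

* For $m\ell\gg1$ we obtain the $1/r^4$ term of (1.1) with the correct coefficient. We also obtain its multi-center form and the flux dependence required by U-duality.
* For $m\ell\ll1$ the five-brane Kaluza–Klein modes are heavy, as assumed in [2]. A $1/r^4$ term is still present, and comes from exchange of the massless instanton moduli.
* At every $m\ell$, the coefficient averaged over the torus is the supergravity value plus the Hessian of an explicit function of the moduli. For rigid oscillations of the instantons the Hessian vanishes, so two-loop agreement holds at all $r$.

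These are results of perturbation theory about bosonic backgrounds. We do not prove a nonrenormalization theorem extending them to large black holes. One further consequence, for ensemble averages, needs an assumption stated in Section 6.3.

Section 2 describes the gauge theory and the background. Section 3 gives the propagators, and Section 4 sums the two-loop graphs. Section 5 compares the result with supergravity at large volume. Section 6 derives the sum rule that governs finite volume.

## 2. A One-brane Probe of an Instanton Wave

### 2.1. The Supergravity Metric

We follow the conventions of [2]. The direction $x^5$ has length $2\pi R$, and the four-torus has coordinates $x^I$ and volume $(2\pi)^4V$. The probe has transverse position $X^i$, $i=1,\dots,4$, and sits at a fixed point $x_0$ of the torus. Its Lagrangian density at order $v^2=\dot X^2$ is [2]

$$
\mathcal L=\frac{Z_5Z_n\,v^2}{4\pi g\alpha'},\qquad Z_{5,n}=1+\frac{r_{5,n}^2}{r^2},\qquad r_5^2=g\alpha'Q_5,\qquad r_n^2=\frac{g^2\alpha'^4n}{R^2V}.\tag{2.1}
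$$

The solution is uniform on $S^1\times T^4$. Gauge theory results should therefore be averaged over $x^5$ and $x_0$ before they are compared with it.

### 2.2. The Gauge Theory

The 55 strings form six-dimensional maximally supersymmetric Yang–Mills theory, with Lagrangian $-\mathrm{Tr}F^2/4g_6^2+\dots$ and

$$
g_6^2=8\pi^3g\alpha' .\tag{2.2}
$$

We allow several stacks of five-branes, labelled by $a$ and located at $Y_a$. The strings from the probe (denoted $1^*$) to stack $a$ form a fundamental hypermultiplet $(\phi,\chi)$ localized at $x_0$. Its mass is the vector $m_a=(X-Y_a)/2\pi\alpha'$. For a given pair of stacks we write $y=m_a-m_b$.

Let $x^\pm=x^5\pm t$, so that $ds^2=dx^+dx^-$, and let $\alpha=(+,-,i)$. The hypermultiplet has the standard couplings to the 55 vector multiplet $(A_\alpha,\lambda,\mathsf D^k)$. In Euclidean signature,

$$
\mathcal L_{1^*5}=|D_\alpha\phi|^2+\bar\chi\gamma^\alpha D_\alpha\chi+\phi^\dagger\tau^k\mathsf D^k\phi+\sqrt2\,(\bar\chi\lambda\phi+\text{h.c.}).\tag{2.3}
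$$

Here $\phi$ and $\lambda$ are $SU(2)_R$ doublets, and the background value of $D_i$ is $im_{a,i}$. As usual in an impurity theory [9,10],

$$
\mathsf D^k=\mathcal F^k+d^k,\qquad \mathcal F^k=\tfrac12\eta^k_{IJ}F_{IJ},\qquad \langle d^kd^l\rangle=-g_6^2\,\delta^{kl}\delta^6(x-x'),\tag{2.4}
$$

where $\eta^k$ are the 't Hooft symbols.

The $1^*1^*$ fields are external, since graphs with internal $1^*1^*$ lines are suppressed by $1/Q_5$. We take $mR\gg1$, so that $x^5$ is noncompact inside loops.

### 2.3. The Background

The one-brane charge of the black hole is carried by instantons with $\mathcal F^k=0$. Its momentum is carried by letting their moduli $\zeta$ depend on $x^-$. Set $A_+=0$, define $f_I=F_{-I}$, and choose $A_-$ so that

$$
D_If_I=0 .\tag{2.5}
$$

This solves the Yang–Mills equations for every profile $\zeta(x^-)$, and $f$ is the tangent vector $\partial_-\zeta$. The momentum is

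$$
\frac nR=\frac1{g_6^2}\int dx^5d^4x\,\mathrm{Tr}f_If_I,\qquad\text{so that}\qquad r_n^2=4\pi^2g\alpha'^3\;\overline{\mathrm{Tr}f_If_I},\tag{2.6}
$$

where the bar is the average over $S^1\times T^4$.

We assume the instantons are smooth and generic, so that $-D_I^2$ has no zero modes other than the $U(1)$ factors, which decouple. We use the gauge $A_-(x^-,x_0)=0$. The $1^*5$ strings then see no background gauge field at all.

Boost invariance along $x^5$ restricts the two-derivative probe action. The coefficient of $(\partial_-X)^2$ would need $x^+$ derivatives of the background, so it vanishes. The coefficient of $\partial_+X\cdot\partial_-X$ contains no derivatives of $\zeta$. It is thus the $n=0$ metric, which $(4,4)$ supersymmetry fixes to be $Z_5$ [2,11].

All dependence on $n$ therefore lies in the coefficient of $(\partial_+X)^2$. We may compute it with $X=X(x^+)$, and put $\partial_+X=v/2$ at the end.

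## 3. Propagators in Null Backgrounds

We work in Euclidean time and treat both waves as Taylor series. Let $\xi=x-x'$ and $\xi^2=\xi^+\xi^-$. A prime denotes evaluation at, or differentiation with respect to, $x'$. Derivatives with respect to $\xi$ at fixed midpoint are written $\hat\partial_\pm$, and $\Box=4\hat\partial_+\hat\partial_-$.

A four-vector $q$ defines a quaternion $\mathbf q=q\cdot\sigma$, with $\sigma=(i\vec\tau,1)$. We write $(\cdot)_0=\frac12\mathrm{tr}$ for the scalar part of a quaternion.

### 3.1. The $1^*5$ Strings

These propagators are of Volkov type [12]. Let $h$ be the average of $m^2$ between $x'^+$ and $x^+$, and define

$$
G=\int_0^\infty\frac{ds}{4\pi s}\,e^{-\xi^2/4s-sh},\qquad N=\int_0^\infty\frac{ds}{4\pi}\,e^{-\xi^2/4s-sh},\qquad H=-\frac{4N}{\xi^+}.\tag{3.1}
$$

Using $\partial_+(\xi^+h)=m^2$, one finds for $\xi\ne0$

$$
\partial_-H=G,\qquad 4\partial_+G=m^2H,\qquad 4\partial'_+G=-m'^2H .\tag{3.2}
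$$

Thus $G$ is the scalar propagator. The Dirac operator and its inverse are

$$
\gamma^\alpha D_\alpha=\begin{pmatrix}2\partial_+&\mathbf m\\ \mathbf m^\dagger&2\partial_-\end{pmatrix},\qquad
S(x,x')=\begin{pmatrix}-2\partial_-G&\mathbf m'G\\ \mathbf m^\dagger G&-\frac12\mathbf m^\dagger\mathbf m'H\end{pmatrix},\tag{3.3}
$$

as follows by multiplying out and using (3.2).

Put $\Delta=m-m'$, which is the same for all stacks. The $1^*5$ loop will enter only through

$$
B=G_aG_b,\qquad C=\Delta^2H_aH_b .\tag{3.4}
$$

### 3.2. The 55 Strings

Consider the strings joining stacks $a$ and $b$, in background Feynman gauge, and strip a factor $g_6^2$ from each propagator. Define

$$
\mathbf D=iD_I\sigma_I,\qquad T=y^2-4\partial_+D_-,\qquad
\mathcal G=(T+\mathbf D^\dagger\mathbf D)^{-1},\qquad \mathcal G_S=(T+\mathbf D\mathbf D^\dagger)^{-1}.\tag{3.5}
$$

Since $\mathcal F^k=0$, we have $\mathbf D^\dagger\mathbf D=-D_I^2$, and $\mathcal G$ is the scalar propagator. As for static instantons [13], the propagator $\mathcal G_V$ of the torus components $W_I$ of the fluctuation is $\mathcal G_S$ acting on the quaternion $\mathbf W$. We shall need the two operators

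$$
\mathcal K=4\,\mathcal G\,(\mathbf f^\dagger\mathcal G_S\mathbf f)_0\,\mathcal G,\qquad \mathcal P=(1-\mathbf D^\dagger\mathcal G_S\mathbf D)_0 .\tag{3.6}
$$

**Vector.** The kinetic operator $\mathcal O=-D^2+2iF$ is triangular:

$$
(\mathcal OW)_+=\mathcal G^{-1}W_+,\qquad (\mathcal OW)_I=(\mathcal G_V^{-1}W)_I-4if_IW_+,\qquad (\mathcal OW)_-=\mathcal G^{-1}W_-+2if_IW_I .
$$

Inverting it and lowering an index with $g_{+-}=\frac12$ gives

$$
\langle W_\alpha\bar W_\beta\rangle=g_{\alpha\beta}\,\mathcal G+\delta^-_\alpha\delta^-_\beta\,\mathcal K .\tag{3.7}
$$

**Auxiliary field.** The linearized $\mathcal F^k$ are the three non-scalar components of $\mathbf D^\dagger\mathbf W$. Each has propagator $(\mathbf D^\dagger\mathcal G_S\mathbf D)_0$. With (2.4),

$$
\sum_k\langle\mathsf D^k\bar{\mathsf D}^k\rangle=-3\mathcal P .\tag{3.8}
$$

The operator $\mathcal P$ is determined by $\mathcal G$ and $\mathcal K$. From (3.5),

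$$
\mathcal G_S[T,\mathbf D]\mathcal G=\mathbf D\mathcal G-\mathcal G_S\mathbf D,\qquad
\mathcal G[T,\mathbf D^\dagger]\mathcal G_S=\mathbf D^\dagger\mathcal G_S-\mathcal G\mathbf D^\dagger ,
$$

and therefore

$$
\mathcal G[T,\mathbf D^\dagger]\mathcal G_S[T,\mathbf D]\mathcal G=\mathcal G[T,\mathbf D^\dagger]\mathbf D\mathcal G-\mathcal GT+1-\mathbf D^\dagger\mathcal G_S\mathbf D .
$$

Now take the scalar part. Since $[T,\mathbf D]=-4\partial_+\mathbf f$, the left side becomes $4\partial_+^2\mathcal K$. By (2.5), $([T,\mathbf D^\dagger]\mathbf D)_0=\frac12[T,\mathcal G^{-1}]$, so the first term on the right becomes $\frac12(\mathcal GT-T\mathcal G)$. Hence $\mathcal P=\frac12(\mathcal GT+T\mathcal G)+4\partial_+^2\mathcal K$. With both ends on the probe, where $A_-=0$, this reads

$$
\mathcal P=(y^2-\Box)\mathcal G+4\partial_+^2\mathcal K .\tag{3.9}
$$

**Gaugino.** The 55 Dirac operator is

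$$
\begin{pmatrix}2D_-&\mathbf M\\ \mathbf M^\dagger&2\partial_+\end{pmatrix},\qquad
\mathbf M=\begin{pmatrix}\mathbf y&\mathbf D^\dagger\\ \mathbf D&-\mathbf y^\dagger\end{pmatrix}.
$$

Here $\mathbf M$ acts on the pair (gaugino, hyperino), and $\mathbf y$ and $\mathbf D$ act on different spinor indices. Since $\partial_+$ commutes with everything, the four blocks of the inverse are

$$
-2\partial_+\mathcal R,\qquad \mathcal R\mathbf M,\qquad \mathbf M^\dagger\mathcal R,\qquad (2\partial_+)^{-1}(1-\mathbf M^\dagger\mathcal R\mathbf M),
$$

with $\mathcal R=\mathrm{diag}(\mathcal G,\mathcal G_S)$. Project on the gaugino, average over $SU(2)_R$, and use (3.9). The result is

$$
\Lambda=\begin{pmatrix}-2\partial_+\mathcal G&\mathbf y\,\mathcal G\\ \mathbf y^\dagger\mathcal G&-2\hat\partial_-\mathcal G+2\partial_+\mathcal K\end{pmatrix}.\tag{3.10}
$$

## 4. The Two-Loop Effective Action

### 4.1. Graphs and Convergence

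The one-point functions of the $1^*5$ currents vanish, by (3.3) and $SU(2)_R$, so there are no reducible graphs. The same symmetry forbids mixing between $W_\alpha$ and $\mathsf D^k$ in the $1^*5$ loop. What remains is that loop crossed by a vector, an auxiliary field or a gaugino:

$$
\Gamma_2=\frac{g_6^2}{2}\sum_{a,b}\int d^2x\,d^2x'\;\mathrm{tr}_{ab}\,(J_V+J_D+J_\lambda).\tag{4.1}
$$

The trace is over the gauge indices of the $ab$ string. All 55 propagators have both ends at $x_0$.

Expand the integrand about the midpoint of $x$ and $x'$. The integral over the phase of $\xi^+$ pairs $w$ derivatives $\partial_+$ on $m$ with $w$ derivatives $D_-$ on the gauge field. The $w=0$ part is the energy of a $(4,4)$ vacuum, which is zero. We discard it. This also removes the seagull graph and all terms proportional to $\delta^2(\xi)$, since they contain no derivatives of $m$.

For $w>0$, the short-distance expansion of a traced 55 propagator involves gauge-invariant $SO(4)$ scalars with lower minus indices. Because $F_{+-}=D_If_I=0$, the lowest of these is $\mathrm{tr}f_If_I$, of dimension four. Up to logarithms, the $w>0$ parts therefore behave near $\xi=0$ as

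$$
\mathcal G,\ \mathcal K=O(1),\qquad \mathcal P=O(|\xi|^{-2}),\qquad B,\ \ C-C|_{\xi=0}=O(|\xi|^2).
$$

Each graph converges separately, and no regulator is needed. Derivatives can be moved from the 55 propagators onto $B$ and $C$ without surface terms. At large $\xi$ the $1^*5$ propagators decay exponentially. Below, $\simeq$ denotes equality up to total derivatives.

### 4.2. Vector Exchange

By (3.7), $J_V=\Pi^\alpha{}_\alpha\,\mathcal G+\Pi^{--}\mathcal K$, where

$$
\Pi^{\alpha\beta}=2V^\alpha V'^\beta\,G_aG_b-\mathrm{tr}\big[\gamma^\alpha S_a(x,x')\gamma^\beta S_b(x',x)\big].\tag{4.2}
$$

The scalar vertices are

$$
V_\pm=\partial_\pm^a-\partial_\pm^b,\qquad V'_\pm=\partial_\pm'^b-\partial_\pm'^a,\qquad V_i=i(m_a+m_b)_i,\qquad V'_i=i(m'_a+m'_b)_i ,
$$

where a superscript shows which propagator is differentiated.

Let $\nu_a=\frac12(m_a^2+m_a'^2)$, so that $m_a\cdot m_a'=\nu_a-\frac12\Delta^2$. By (3.2),

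$$
\begin{aligned}
U&\equiv\nu_aH_a\partial_-G_b+(a\leftrightarrow b)=\Box B-(\nu_a+\nu_b)B,\\
U_0&\equiv\Delta^2H_a\partial_-G_b+(a\leftrightarrow b)=\partial_-^2C-2\Delta^2B .
\end{aligned}\tag{4.3}
$$

Use $\sigma_i\mathbf q\sigma_i^\dagger=4(\mathbf q)_0$ and $\sigma_i\mathbf q^\dagger\sigma_i=-2\mathbf q$. The two contributions to $\Pi^\alpha{}_\alpha$ are then

$$
\begin{aligned}
\text{scalars:}&\quad 2\Box B-4U-2(m_a+m_b)\cdot(m_a'+m_b')\,B,\\
\text{fermions:}&\quad -8U+4U_0-4(m_a+m_a')\cdot(m_b+m_b')\,B .
\end{aligned}
$$

Write the four mass vectors as $c\pm\frac12\Delta\pm\frac12y$. The two dot products become $4c^2-\Delta^2$ and $4c^2-y^2$, while $\nu_a+\nu_b=2c^2+\frac12(\Delta^2+y^2)$. The vector $c$ cancels from the sum, leaving

$$
\Pi^\alpha{}_\alpha=10(y^2-\Box)B+4\partial_-^2C .\tag{4.4}
$$

The two contributions to $\Pi^{--}$ are

$$
\begin{aligned}
\text{scalars:}&\quad -8\partial_+\partial'_+B-(m_a^2m_b'^2+m_b^2m_a'^2)\,H_aH_b,\\
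\text{fermions:}&\quad 2\big[(m_a\!\cdot m_a')(m_b\!\cdot m_b')-(m_a\!\cdot m_b')(m_a'\!\cdot m_b)+(m_a\!\cdot m_b)(m_a'\!\cdot m_b')\big]H_aH_b .
\end{aligned}
$$

There is no $\epsilon$-tensor term, because the four vectors are linearly dependent. The same substitution reduces the total coefficient of $H_aH_b$ to $-y^2\Delta^2$. The 55 propagators do not depend on $x^++x'^+$, so we may replace $-\partial_+\partial'_+$ by $\hat\partial_+^2$. Thus

$$
\Pi^{--}\simeq8\hat\partial_+^2B-y^2C .\tag{4.5}
$$

Equations (4.4) and (4.5) pass a check from gauge invariance. Both follow from the single quadratic form $B\,|F_{\alpha\beta}|^2-C\,|F_{-\alpha}|^2$ in the linearized field strength of $W$.

### 4.3. Auxiliary Field and Gaugino Exchange

From (2.3) and (3.8),

$$
J_D=-2B\sum_k\langle\mathsf D^k\bar{\mathsf D}^k\rangle=6B\,\mathcal P .\tag{4.6}
$$

The Yukawa graph is

$$
J_\lambda=-4\,G_b\,\mathrm{tr}(S_a\Lambda)+(a\leftrightarrow b),\tag{4.7}
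$$

where the exchange includes $y\to-y$. The factor 4 is $(\sqrt2)^2$ times the two gauginos. This prefactor does not depend on the background, and its sign and size are confirmed by the cancellation of the static vacuum energy, the first column of the table below.

By (3.2) and (3.3),

$$
G_b(S_{a,11})_0+(a\leftrightarrow b)=-2\partial_-B,\qquad
G_b(S_{a,22})_0+(a\leftrightarrow b)=-2\hat\partial_+B+\tfrac14\partial_-C .
$$

Inserting (3.10) gives

$$
J_\lambda=-8\Big[4\,\partial_-B\,\partial_+\mathcal G+\big(2\hat\partial_+B-\tfrac14\partial_-C\big)\big(2\hat\partial_-\mathcal G-2\partial_+\mathcal K\big)+2y^2B\,\mathcal G\Big].\tag{4.8}
$$

### 4.4. The Sum

Use (3.9) in (4.6), and move all derivatives onto $B$ and $C$. Five structures occur, with the following coefficients.

| | $\mathcal G\,(y^2-\Box)B$ | $\mathcal K\,\hat\partial_+^2B$ | $\mathcal G\,\partial_-^2C$ | $\mathcal K\,y^2C$ | $\mathcal K\,\Box C$ |
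|---|---|---|---|---|---|
| $J_V$ | $10$ | $8$ | $4$ | $-1$ | $0$ |
| $J_D$ | $6$ | $24$ | $0$ | $0$ | $0$ |
| $J_\lambda$ | $-16$ | $-32$ | $-4$ | $0$ | $1$ |

The first three columns cancel, and the two-loop action is

$$
\boxed{\;\Gamma_2=-\frac{g_6^2}{2}\sum_{a,b}\int d^2x\,d^2x'\;(\mathrm{tr}_{ab}\,\mathcal K)\,(y^2-\Box)\,C\; }\tag{4.9}
$$

The factor $C$ vanishes for a probe at rest, and $\mathcal K$ vanishes when there is no wave. The massless moduli make $\mathcal K$ ambiguous by an infrared constant when $y=0$, but that constant multiplies a total derivative.

## 5. Comparison with Supergravity

### 5.1. The Two-Derivative Term

To second order in derivatives of $m$ we have $\Delta=\xi^+\partial_+m$, so

$$
C=16\,(\partial_+m)^2N_aN_b .
$$

This depends on $\xi$ only through $\xi^2$. The angular integral then selects the part of $\mathcal K$ with exactly two $x^-$ derivatives, and these are the two explicit factors of $f$. We may therefore use static propagators in (3.6). At two-momentum $p$ this amounts to replacing $T$ by $M^2=p^2+y^2$. Define

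$$
\mathcal I_{ab}(M^2)=32\pi^2M^2\;\mathrm{tr}_{ab}\,\langle x_0|\,\mathcal G\,(\mathbf f^\dagger\mathcal G_S\mathbf f)_0\,\mathcal G\,|x_0\rangle\ \ge\ 0 .\tag{5.1}
$$

The Fourier transform of $N_a$ is $(q^2+m_a^2)^{-2}$. Returning to Lorentzian signature, (4.9) gives

$$
\mathcal L_2=\frac{g_6^2}{16\pi^4}\,(\partial_+m)^2\sum_{a,b}\frac1{m_a^2m_b^2}\int d^2p\;\omega_{ab}(p)\,\mathcal I_{ab}(p^2+y^2),\tag{5.2}
$$

where

$$
\omega_{ab}(p)=\frac{m_a^2m_b^2}{\pi^2}\int\frac{d^2q}{(q^2+m_a^2)^2\,((q+p)^2+m_b^2)^2},\qquad \int d^2p\;\omega_{ab}=1 .\tag{5.3}
$$

So the correction to the metric is proportional to $\delta_{ij}$. Its coefficient is an average of $\mathcal I$ over momenta of order $m$.

### 5.2. Large Volume

For $M\ell\gg1$ the propagators in (5.1) become free. Since

$$
32\pi^2M^2\int\frac{d^4k}{(2\pi)^4}\,\frac1{(k^2+M^2)^3}=1,
$$

we have

$$
\mathcal I_{ab}(M^2)=\mathrm{tr}_{ab}\,f_If_I\,(x_0)+O\big((M\ell)^{-2}\big).\tag{5.4}
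$$

The function $\mathcal I$ is bounded, and its limit at $M=0$ is given in (6.1). For $m\ell\gg1$ we can therefore use (5.4) in (5.2), with corrections of order $(m\ell)^{-2}\log m\ell$.

For a single stack the trace is in the adjoint representation, and

$$
\mathcal L_2=\frac{g_6^2}{8\pi^4}\,\frac{(\partial_+m)^2}{m^4}\,\Big[Q_5\,\mathrm{Tr}f_If_I-\mathrm{Tr}f_I\,\mathrm{Tr}f_I\Big].\tag{5.5}
$$

For the black hole (2.1) we take $\mathrm{Tr}f_I=0$. Insert (2.2), $m=X/2\pi\alpha'$ and $\partial_+X=v/2$, and average using (2.6):

$$
\overline{\mathcal L_2}=\pi g\alpha'^3Q_5\,\overline{\mathrm{Tr}f_If_I}\;\frac{v^2}{r^4}=\frac{1}{4\pi g\alpha'}\,\frac{r_5^2r_n^2}{r^4}\,v^2 .\tag{5.6}
$$

This is exactly the $1/r^4$ term of (2.1). Together with the one-loop result of [2], it completes the metric (1.1). It holds for every profile $\zeta(x^-)$, and depends on that profile only through the momentum.

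In this regime the term comes from Kaluza–Klein modes with masses of order $m$. By dimensional analysis, the coefficient of $(\partial_+m)^2\,\mathrm{Tr}f^2$ at $L$ loops scales as $g_6^{2L-2}m^{2L-8}$. Only $L=2$ gives this operator a coefficient $1/r^4$.

### 5.3. Several Centers and U-Duality

Let stack $a$ contain $Q_{5a}$ five-branes and lie at distance $r_a$ from the probe. Then

$$
\mathrm{tr}_{ab}f^2=Q_{5b}\mathrm{Tr}f_a^2+Q_{5a}\mathrm{Tr}f_b^2-2\,\mathrm{Tr}f_a\cdot\mathrm{Tr}f_b .
$$

The separation $y$ of the stacks drops out of (5.4), so the double sum in (5.2) factorizes. For traceless $f_a$,

$$
\overline{\mathcal L_2}=\frac{v^2}{4\pi g\alpha'}\Big(\sum_a\frac{r_{5a}^2}{r_a^2}\Big)\Big(\sum_b\frac{r_{nb}^2}{r_b^2}\Big).\tag{5.7}
$$

This is the cross term of $Z_5Z_n$ with multi-center harmonic functions. It agrees with the three-body interaction of Kaplan and Michelson [4] when one body is a light one-brane and the others are at rest.

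The second term in (5.5) gives a further test. Take a rectangular torus with periods $L_I$, and let $\mathrm{Tr}f_I$ be a nonzero constant. The five-branes then carry fundamental string and three-brane charges. With suitable orientations these are the electric and magnetic fluxes

$$
e_I=\frac{(2\pi)^5RV}{g_6^2L_I}\,\mathrm{Tr}f_I,\qquad b_I=RL_I\,\mathrm{Tr}f_I .
$$

Comparing with (2.6), the effect of (5.5) is to replace $Q_5n$ in (5.6) by

$$
Q_5n-e_Ib_I .\tag{5.8}
$$

This is the $SO(5,5)$ quadratic form, to which the cubic $E_6$ invariant reduces when one of its arguments is a one-brane. The dependence on that invariant was predicted from U-duality in [2].

## 6. A Sum Rule on Instanton Moduli Space

We now consider a single stack and arbitrary $m\ell$.

### 6.1. Heavy Kaluza–Klein Modes

As $M\to0$, the operator $M^2\mathcal G_V$ becomes the projector on the instanton zero modes. Let $Z^s$ be an orthonormal basis of them. Then

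$$
\mathcal I(0)=8\pi^2\sum_s\mathrm{Tr}\,\Phi(f,Z^s)^2,\qquad \Phi(Z,Z')=2i\,(-D^2)^{-1}[Z_I,Z'_I].\tag{6.1}
$$

Up to sign, $\Phi$ is the curvature of the universal bundle along the moduli space [14]. For $m\ell\ll1$, equation (5.2) becomes

$$
\mathcal L_2=\frac{g_6^2}{16\pi^4}\,\frac{(\partial_+m)^2}{m^4}\,\mathcal I(0).\tag{6.2}
$$

A $1/r^4$ term therefore survives when all massive 55 fields decouple. Fluctuating moduli induce a field $F_{+-}=\pm\Phi(\partial_+\zeta,\partial_-\zeta)$ through Gauss's law, and the $1^*5$ strings are charged under it. The low-energy action of [2] does not contain this coupling.

### 6.2. The Sum Rule

The tangent space to the moduli space is preserved by right multiplication by quaternions, which is its hyperkähler structure. So $f$ determines four tangent vectors $\mathbf f^\kappa=\mathbf f\sigma_\kappa$, $\kappa=1,\dots,4$. Each obeys $D_If^\kappa_I=0$ and $f_I^\kappa f_I^\kappa=f_If_I$.

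The operators $v_\kappa=if^\kappa_ID_I$ are Hermitian, and $\mathbf f^\dagger\mathbf D=\sum_\kappa\sigma_\kappa v_\kappa$. Since $M^2\mathcal G_S=1-\mathbf D\mathcal G\mathbf D^\dagger$,

$$
M^2\,\mathcal G(\mathbf f^\dagger\mathcal G_S\mathbf f)_0\mathcal G=\mathcal G\Big(f_If_I-\sum_\kappa v_\kappa\mathcal Gv_\kappa\Big)\mathcal G .
$$

Under $A\to A+tf^\kappa$, the operator $\mathcal G^{-1}$ changes by $2tv_\kappa+t^2f_If_I$. Therefore

$$
M^2\,\mathcal G(\mathbf f^\dagger\mathcal G_S\mathbf f)_0\mathcal G=-\frac18\sum_\kappa\frac{d^2}{dt^2}\,\mathcal G[A+tf^\kappa]\Big|_{t=0}.\tag{6.3}
$$

The straight lines in (6.3) may be replaced by geodesics of the moduli space. A geodesic lifts to $A+tf+\frac12t^2\beta+\dots$, where $\beta$ is normal to the space of instantons. It is fixed linearly by

$$
\eta^k_{IJ}D_I\beta_J=i\eta^k_{IJ}[f_I,f_J].
$$

Under $\mathbf f\to\mathbf f\sigma_\kappa$ the source rotates as $\tau^k\to\sigma_\kappa^\dagger\tau^k\sigma_\kappa$, and $\sum_\kappa\sigma_\kappa^\dagger\tau^k\sigma_\kappa=0$. So the four vectors $\beta$ sum to zero.

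The trace of $\mathcal G$ diverges, but its dependence on the moduli is finite. Choose a reference point $\zeta_0$ and define

$$
\Psi_M(\zeta)=\int_0^\infty ds\;e^{-sM^2}\Big[\mathrm{Tr}_{\rm adj}\,e^{sD_I^2(\zeta)}-\mathrm{Tr}_{\rm adj}\,e^{sD_I^2(\zeta_0)}\Big].\tag{6.4}
$$

Through order $s^0$ the heat kernel coefficients depend only on the volume and the instanton number. The bracket is thus $O(s)$, and $\Psi_M=O(M^{-4})$.

Differentiate (6.3) twice with respect to $M^2$. The right side then involves $\mathcal G^3$, which is trace class, so we may take the trace. It follows that

$$
\int d^4x_0\;\mathcal I(M^2)+4\pi^2\sum_\kappa\mathrm{Hess}\,\Psi_M(f^\kappa,f^\kappa)
$$

is at most linear in $M^2$. Its limit as $M\to\infty$ is finite by (5.4), so it is constant. We conclude that

$$
\boxed{\;\int d^4x_0\;\mathcal I(M^2)=\int d^4x_0\;\mathrm{tr}_{\rm adj}\,f_If_I\;-\;4\pi^2\sum_{\kappa=1}^4\mathrm{Hess}\,\Psi_M(f^\kappa,f^\kappa)\;}\tag{6.5}
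$$

for all $M>0$. This identity is a massive analogue of the curvature formula for determinant line bundles [15].

Inserted in (5.2), the first term gives the supergravity answer (5.6) at every $r$. The Hessian is the entire two-loop difference between gauge theory and supergravity.

### 6.3. Consequences

Consider a wave that translates the instantons rigidly, $A_I(x^J-\vartheta^J(x^-))$, with any profile $\vartheta$. These states carry all three charges.

Here $f_I=-\partial_-\vartheta^JF_{JI}$. The matrices $\eta^k$ commute with $F$, so all four $f^\kappa$ are translations. Translations are Killing vectors of the moduli space. Their length is fixed by the instanton number, so their orbits are geodesics. Since $\Psi_M$ is translation invariant, the Hessian in (6.5) vanishes. For these states (5.6) is the exact two-loop result at all values of $m\ell$.

This statement can be checked independently at $M=0$, using (6.1) for one $SU(2)$ instanton of size $\rho$ on $\mathbb R^4$.

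* The eight zero modes are $Z_I=K^JF_{JI}$. Here $K$ is one of four translations, the dilation, or one of three rotations $K^J=\eta^k_{JL}x^L$.
* We have $\int\mathrm{Tr}F^2=16\pi^2$ and $\int x^2\,\mathrm{Tr}F^2=32\pi^2\rho^2$. The translation modes therefore have squared norm $4\pi^2$, and the other four have squared norm $8\pi^2\rho^2$.
* If $K$ is a translation, then $\Phi(Z_K,Z_{K'})=\pm K^IK'^JF_{IJ}$.

For a translation $f$ of unit norm, summing over the two sets of modes gives

$$
\int d^4x_0\,\mathcal I(0)=8\pi^2\left[\frac{4\pi^2}{(4\pi^2)^2}+4\cdot\frac{2\pi^2\rho^2}{4\pi^2\cdot8\pi^2\rho^2}\right]=4 .
$$

This equals $\int\mathrm{tr}_{\rm adj}f_If_I=2Q_5$ for $Q_5=2$. The eight massless moduli thus give the same coefficient as the short-distance modes of Section 5.

Finally, consider an ensemble in which $\zeta$ is uniformly distributed and $\partial_-\zeta$ is isotropic. The Hessian averages to a multiple of $\int\nabla^2\Psi_M$ over the moduli space, which is a boundary term. It vanishes provided no flux emerges from the loci of pointlike or reducible instantons. In that case (5.6) holds for the ensemble at all $m\ell$. We expect this, because those loci have codimension at least four, but we have not proved it. No other result of this paper depends on it.
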